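\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[a4paper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\op}{\operatorname}
\newcommand{\witt}{\mathfrak{witt}_d}
\newcommand{\w}{\mathfrak{w}_d}
\newcommand{\vir}{\mathfrak{vir}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Mh}{\widehat{\mathfrak{M}}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Do}{\mathring{D}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
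\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\IC}{\op{IndCoh}}
\newcommand{\Eq}{\op{Eq}}
\newcommand{\dbar}{\bar\partial}

\title{Virasoro uniformization in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an action of the $d$-dimensional Witt algebra on the derived moduli stack of smooth proper $d$-folds with formal coordinates, and lift it to actions of the Virasoro algebras on determinant lines.
We then prove that $\mathcal{D}$-modules on the moduli stack of $d$-folds are exactly the sheaves with Witt symmetry at all finite sets of points.
Symmetry at one point gives a connection which, for $d>1$, need not be flat.
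\end{abstract}

\section{Introduction}

Fix $d\geq 2$, and let $\Do$ be the formal $d$-disk with its origin removed.
The derived vector fields on it form the Witt algebra
\[
\witt\simeq\RG(\Do,T),
\]
whose central extensions are the higher-dimensional Virasoro algebras $\vir_c$.
Gui and Williams \cite{GW2} showed that these are indexed by a central charge $c\in H^{2d+2}(BGL_d)$, and computed the central charge of a tensor module by a local Riemann--Roch formula.
This paper connects these algebras with the moduli of $d$-dimensional varieties.

For curves the connection is Virasoro uniformization \cite{Ko,ADKP,BS,TUY}, which has three parts.
The Witt algebra acts transitively on the moduli of curves with a formal coordinate.
The Virasoro algebra acts on determinant lines.
A bundle on the moduli space with Virasoro symmetry has a projectively flat connection.
Faonte, Hennion and Kapranov predicted in \cite[(0.8)]{FHK} that $\witt$ acts on the derived moduli of $d$-folds with formal coordinates, and the uniformization problem is raised again in \cite{GW1}.
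We prove the first two parts in every dimension.
The third is false as it stands, and we find its correct form.

Let $\M$ be the derived moduli stack of smooth proper $d$-folds, and let $\Mh$ be the stack of such varieties with a point and formal coordinates at that point.
Our first result, theorem \ref{thm:unif}, is an action of $\witt$ on $\Mh$ for which the formal neighborhood of every point is a homogeneous space.
The stabilizer of a variety $X$ with marked point $x$ is
\[
\RG(X-x,T).
\]
The variety may have automorphisms, and its deformations may be obstructed or non-algebraizable.

The second result, theorem \ref{thm:det}, concerns a tensor bundle $V(T)$.
The action lifts to an action of $\vir_c$ on the line bundle
\[
\lambda_V=\det\RG(X,V(T)),\qquad c=[\op{Td}\cdot\op{ch}V]_{2d+2}.
\]
Every integral central charge occurs in this way for a virtual $V$.

The third result determines what Witt symmetry says about a sheaf on $\M$.
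In section \ref{s:conn} we define the category $\Eq_n$ of sheaves which are equivariant at up to $n$ moving points.
We prove in theorem \ref{thm:main} that
\begin{equation}\label{eq:intro}
\mathcal{D}\text{-mod}(\M)\xrightarrow{\ \simeq\ }\Eq_\infty ,
\end{equation}
and that $n$ points recover a $\mathcal{D}$-module structure to order $n$.
Thus one point gives a vector bundle a connection, and two points give it a flat connection.
For curves one point already forces flatness.
We show in theorem \ref{thm:sharp} that this fails for every $d\geq2$.
On an affine chart of the moduli of quintic surfaces, or of cubic $d$-folds with $d\geq 3$, \emph{every} connection comes from Witt symmetry at one point.
Moreover, no finite number of points gives the analogue of \eqref{eq:intro} on all charts.

\paragraph{Earlier work.}
For higher Kac--Moody algebras and $G$-bundles on a fixed variety, the first two results are due to \cite{FHK}, and section \ref{s:det} follows their use of Tate complexes.
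The equivalence \eqref{eq:intro} is the analogue of a theorem of Rozenblyum \cite{Ro} for spaces of sections over a fixed proper scheme, such as $\op{Bun}_G$.
We use his strategy of passing to an associated graded.
His theorem is not stated for $\M$, where the variety itself moves.
The idea that $n$ points control deformations of order $n$ goes back to \cite{BG,Ran}.
Our computation for finite $n$, proposition \ref{prop:diag}, produces the diagonal filtration of Gelfand and Fuks, which also appears in \cite{HK,GW2}.
The results of \cite{GW2} on central extensions are used only to identify central charges.

\paragraph{Vector bundles.}
The prediction of \cite{FHK} includes a version for the semi-direct product of $\witt$ with $\gl_r$-valued currents.
This algebra uniformizes the moduli of varieties equipped with a vector bundle.
We treat it at the end of each section.

\section{Background on Jouanolou models and derived moduli}\label{s:back}

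\subsection{The Witt and Virasoro algebras}

Write $z=(z^1,\ldots,z^d)$.
The Jouanolou model is
\[
\cJ^{poly}=\C[z^i,x^i,\mathrm{d}x^i]\Big/\Big(\sum z^ix^i-1,\ \sum z^i\mathrm{d}x^i\Big),\qquad \dbar x^i=\mathrm{d}x^i .
\]
It lies in degrees $0,\ldots,d-1$, is flat over $\C[z]$, and resolves the structure sheaf of $\mathbb{A}^d-\{0\}$.
The derivations $\partial_i$ of $\C[z]$ extend to it; see \cite[\S2]{GW2}.
Put $\cJ=\C[\![z]\!]\otimes_{\C[z]}\cJ^{poly}$.
Then $\witt=\bigoplus_i\cJ\partial_i$ is a dg Lie algebra acting on $\cJ$ by derivations.
It contains the Lie algebra $\w$ of vector fields on the disk $D=\op{Spec}\C[\![z]\!]$, and the homotopy fiber of $\w\to\witt$ is the local cohomology $\RG_0(D,T)$.

An algebraic representation $V$ of $GL_d$ gives a tensor bundle $V(T)$ on any smooth $d$-fold.
Its sections on $\Do$ are modeled by $\cV=\cJ\otimes V$, on which $\witt$ acts by the Lie derivative $\mathsf{L}_V$.
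The complex $\cV$ is a Tate complex.
Its cohomology is a linearly compact space $H_+=\C[\![z]\!]\otimes V$ in degree $0$ and a discrete space $H_-$ in degree $d-1$.
Let $\mathfrak{t}\in H^2_{Lie}(\op{End}\cV)$ be the Tate class of \cite{FHK}.

\begin{theorem}[\cite{GW2}]\label{thm:GW}
The Chern--Weil homomorphism identifies $H^{2d+2}(BGL_d)$ with the continuous cohomology $H^2_{Lie}(\witt)$.
Under this identification $\mathsf{L}_V^*\mathfrak{t}=[\op{Td}\cdot\op{ch}V]_{2d+2}$.
\end{theorem}

\subsection{Derived moduli}

We use the conventions of \cite{GR}.
A \emph{test ring} is a commutative dg algebra $A$ in degrees $\leq0$ such that $H^0(A)$ is of finite type over $\C$ and $H^\bullet(A)$ is a finite $H^0(A)$-module.
Put $A_\red=H^0(A)_\red$.
A prestack is a functor from test rings to spaces, and its de Rham prestack is $\cY_\dR(A)=\cY(A_\red)$.
Limits, fibers and $\op{Hom}$ complexes are always derived.

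Every test ring with reduction $R$ is built from $R$ by finitely many pullbacks
\begin{equation}\label{eq:sq}
A'=A\times_{R\oplus I[m+1]}R,
\end{equation}
where $I$ is a finite $R$-module and $m\geq0$ \cite[Ch.~1, \S5]{GR}.
Call a prestack $\cY$ \emph{cohesive} if it preserves these pullbacks.
The fibers of $\cY(R\oplus I[m])$ over a point of $\cY(R)$ then form a spectrum $\TT\cY(I)$, the tangent complex with coefficients in $I$.
Induction along \eqref{eq:sq} gives the following.

\begin{lemma}\label{lem:ind}
A map of cohesive prestacks is an equivalence if it is an equivalence on reduced rings and on all tangent complexes at points over reduced rings.
\end{lemma}

We use two standard facts; see \cite[Ch.~16, 17, 19]{Lu}.
First, the deformations of a smooth separated $R$-scheme $W$ of finite type form a functor which admits deformation theory.
In particular it is cohesive, and its tangent complex is $\RG(W,T\otimes I)[1]$.
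Second, the lifts of a map $\psi\colon W'\to W$ across a square-zero extension of $W'$ by $\mathcal{I}$ are the null-homotopies of a class in $\RG(W',\psi^*T\otimes\mathcal{I})[1]$.

\paragraph{The moduli stacks.}
Let $\M(A)$ be the space of smooth proper derived $A$-schemes with geometrically connected fibers of dimension $d$.
Let $\X\to\M$ be the universal family.
We never need $\M$ to be algebraic, and sheafifying it would not affect our results.

Put $D_A=\op{Spec}A[\![z]\!]$, and let $\Do_A$ be the complement of $z=0$.
A \emph{formal coordinate system} on $X\in\M(A)$ is an $A$-map $\varphi\colon D_A\to X$ whose differential is invertible along $z=0$.
It determines a section $x=\varphi(0)$.
Let $\Mh(A)$ be the space of pairs $(X,\varphi)$.

\begin{lemma}\label{lem:exc}
Let $(X,\varphi)\in\Mh(A)$.
Let $E$ be a vector bundle on $X$ or, if $A$ is reduced, any quasi-coherent sheaf.
Then $\varphi^*\colon\RG_x(X,E)\to\RG_0(D_A,\varphi^*E)$ is an equivalence.
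\end{lemma}

\begin{proof}
Suppose $A$ is reduced.
Then $\varphi$ identifies the infinitesimal neighborhoods of $z=0$ and of $x$.
Every closed point of $D_A$ lies on $z=0$, so $\varphi$ is flat and $\varphi^{-1}(x)=\{z=0\}$.
Such a map preserves local cohomology.
In general, $A$ is a finite iterated extension of shifts of finite $A_\red$-modules, and the claim follows by d\'evissage.
\end{proof}

\section{Uniformization}\label{s:unif}

In this section we construct the action.
The Witt algebra deforms the punctured disk, and so it deforms the functor of varieties into which that disk is glued.

\subsection{Deformations of the punctured disk}

Let $\mathfrak{g}$ be a dg Lie algebra.
Its formal moduli problem $B\mathfrak{g}$ sends a local Artinian dg algebra $A_0$, with maximal ideal $\mathfrak{m}$, to the simplicial set $\op{MC}(\Omega_\bullet\otimes\mathfrak{m}\otimes\mathfrak{g})$.
Here $\Omega_p$ denotes polynomial forms on the $p$-simplex \cite{Hi1}.
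As a prestack, $B\mathfrak{g}$ is the colimit of its Artinian points.
It is cohesive, is a point on reduced rings, and has tangent complex $I\otimes\mathfrak{g}[1]$ \cite[Ch.~5, 7]{GR}.
An \emph{action} of $\mathfrak{g}$ on a prestack $\cY$ is a prestack $\cY/\mathfrak{g}$ over $B\mathfrak{g}$ whose fiber at the base point is identified with $\cY$.

For a test ring $A$, consider the sheaf of dg algebras
\[
\cJ_A=\cO_{D_A}\otimes_{\C[z]}\cJ^{poly}
\]
on the topological space of $\Do_{A_\red}$.
It resolves the structure sheaf of $\Do_A$, and $\witt$ acts on it by $A$-linear derivations, naturally in $A$.
Given $A_0\to A$ and $\xi\in\op{MC}(\Omega_p\otimes\mathfrak{m}\otimes\witt)$, add $\xi$ to the differential of $\Omega_p\otimes\cJ_A$.
Call the result $\cJ_{\xi,A}$.

\begin{lemma}\label{lem:twist}
This construction associates to each $\xi\in B\witt(A)$ a deformation $\Do_{\xi,A}$ of $\Do_{A_\red}$ over $A$, functorially in $(A,\xi)$.
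It takes the pullbacks \eqref{eq:sq} to pullbacks of structure sheaves.
\end{lemma}

\begin{proof}
Restriction from a $p$-simplex to a vertex is a quasi-isomorphism, as one sees by filtering by the powers of $\mathfrak{m}$.
So we may take $p=0$.
Since $\mathfrak{m}$ lies in degrees $\leq0$, the element $\xi$ then involves only components of $\witt$ of positive degree.
Hence $\dbar+\xi$ raises the Jouanolou degree.
The associated graded for this finite filtration is $\cO_{D_A}\otimes_{\C[z]}\cJ^{poly}$ with the differential of $A$ alone.
By flatness it preserves quasi-isomorphisms in $A$ and the pullbacks \eqref{eq:sq}.
The same is therefore true of $\cJ_{\xi,A}$.

The construction is strictly natural in $(A_0,\xi,A)$, so it passes to the colimit defining $B\witt(A)$.
On $A_\red$ the image of $\xi$ vanishes.
By \eqref{eq:sq}, the sheaf $\cJ_{\xi,A}$ is then built from $\cO_{\Do_{A_\red}}$ by square-zero extensions, and so it defines a derived scheme.
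\end{proof}

In the same way, $\xi\in B\w(A)$ gives a deformation $D_{\xi,A}$ of the whole disk, which restricts to $\Do_{\xi,A}$.

\subsection{The action}

Define four prestacks by their points over $A$.
\begin{itemize}
\item $\Mh/\w$ classifies $\xi\in B\w(A)$, a family $X\in\M(A)$, and an $A$-map $D_{\xi,A}\to X$ whose reduction is a formal coordinate system.
Its fiber over the base point of $B\w$ is $\Mh$, with the usual action by changes of coordinates.
\item $\Mh/\witt$ classifies a point $(X_0,\varphi_0)\in\Mh(A_\red)$, an element $\xi\in B\witt(A)$, a deformation $U$ of $X_0-x_0$ over $A$, and an $A$-map $\psi\colon\Do_{\xi,A}\to U$ lifting $\varphi_0$.
\item $\cY$ classifies a family $X\in\M(A)$ and a section $x_0$ of its reduction.
\item $\cQ$ classifies a point $(X_0,x_0)\in\X(A_\red)$ and a deformation of $X_0-x_0$ over $A$.
\end{itemize}
Removing the marked point and forgetting data give a commutative diagram
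\begin{equation}\label{eq:two}
\begin{tikzcd}
B\w\ar[d] & \Mh/\w\ar[l]\ar[r]\ar[d] & \cY\ar[d]\\
B\witt & \Mh/\witt\ar[l]\ar[r] & \cQ .
\end{tikzcd}
\end{equation}

\begin{theorem}\label{thm:unif}
\leavevmode
\begin{enumerate}
\item[(a)] Both squares in \eqref{eq:two} are Cartesian.
In particular, $\Mh/\witt$ is an action of $\witt$ on $\Mh$ which extends the action of $\w$.
\item[(b)] Let $(X,\varphi)\in\Mh(\C)$ and $U=X-x$.
The formal neighborhood of this point in $\Mh/\witt$ is the deformation functor $B\RG(U,T)$ of $U$.
Its formal neighborhood in $\Mh$ is the homogeneous space
\[
\op{fib}\big(B\RG(U,T)\to B\witt\big),
\]
where the map is restriction to the punctured disk on tangent complexes.
\end{enumerate}
\end{theorem}

\begin{proof}
All six prestacks are cohesive.
Indeed, deformations of smooth schemes patch along \eqref{eq:sq}, the twisted disks patch by lemma \ref{lem:twist}, and therefore so do maps between them.
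On reduced rings the three vertical arrows are equivalences.
By lemma \ref{lem:ind}, it remains to compare the fibers of the vertical arrows on tangent complexes.

Fix a reduced $R$, a point $(X,\varphi)\in\Mh(R)$ and a finite $R$-module $I$.
Write $U=X-x$ and $T_I=T\otimes_RI$, and use $\mathrm{d}\varphi$ to identify $\varphi^*T$ with the vector fields on the disk.
A first-order deformation consists of a deformation of the disk, a deformation of the variety, and a lift of $\varphi$.
The obstruction to the lift is the difference of the two deformation classes on the disk.
Hence
\begin{align}
\TT(\Mh/\w)(I)&=\op{fib}\big(I\otimes\w\oplus\RG(X,T_I)\to\RG(D_R,T_I)\big)[1],\notag\\
\TT(\Mh/\witt)(I)&=\op{fib}\big(I\otimes\witt\oplus\RG(U,T_I)\to\RG(\Do_R,T_I)\big)[1].\label{eq:tan}
\end{align}
The fiber of the middle vertical arrow is therefore
\begin{equation}\label{eq:rel}
\op{fib}\big(I\otimes\RG_0(D,T)\oplus\RG_x(X,T_I)\to\RG_0(D_R,T_I)\big)[1].
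\end{equation}
The fibers of the left and right vertical arrows are $I\otimes\RG_0(D,T)[1]$ and $\RG_x(X,T_I)[1]$, and \eqref{eq:rel} maps to them by the two projections.

Each summand in \eqref{eq:rel} maps to $\RG_0(D_R,T_I)$ by an equivalence.
For the first, both sides are the direct sum of copies of $I$ indexed by the polar monomials times the $\partial_i$.
For the second, this is lemma \ref{lem:exc}.
So both projections are equivalences, and both squares are Cartesian.
Taking the fiber of the left square over the base point of $B\w$ identifies the fiber of $\Mh/\witt$ with $\Mh$.
This proves (a).

For (b), take $R=\C$.
Now $I\otimes\witt\to\RG(\Do,T_I)$ is an equivalence, so \eqref{eq:tan} projects isomorphically onto $\RG(U,T_I)[1]$.
Thus $\Mh/\witt\to\cQ$ is an equivalence on the formal neighborhoods of our point.
The formal neighborhood in $\cQ$ is the deformation functor of $U$, which is $B\RG(U,T)$ by \cite{Hi2}.
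The last statement follows from (a) and \eqref{eq:tan}.
\end{proof}

The right square in \eqref{eq:two} describes the action without coordinates.
It says that in any formal coordinate system the fibers of $\cY\to\cQ$ are the homogeneous space $\op{fib}(B\w\to B\witt)$.
Descent along $\cY\to\cQ$ is therefore the Harish-Chandra form of Witt equivariance, in which changes of coordinates are already integrated.

The same proof works for $n$ disjoint sections with coordinates and the Lie algebra $\witt^{\oplus n}$.
One only replaces the disk by a disjoint union of disks.

\subsection{The $\gl_r$-extended action}

Let $\M^r$ classify pairs $(X,E)$, where $E$ is a vector bundle of rank $r$.
Let $\Mh^r$ classify in addition a formal coordinate system $\varphi$ and a trivialization of $\varphi^*E$.
Write $\op{At}(E)$ for the Atiyah bundle, the extension of $T$ by $\op{End}E$.

\begin{theorem}\label{thm:unifr}
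The dg Lie algebra $\witt\ltimes\gl_r(\cJ)$ acts on $\Mh^r$.
Theorem \ref{thm:unif} holds for this action, with stabilizers $\RG(X-x,\op{At}(E))$.
\end{theorem}

\begin{proof}
The semi-direct product acts on the pair $(\cJ_A,\cJ_A^{\oplus r})$.
As in lemma \ref{lem:twist}, its Maurer--Cartan elements deform the punctured disk together with the trivial bundle.
Deformations of a pair $(X,E)$ have tangent complex $\RG(X,\op{At}(E))[1]$, and the framing identifies $\varphi^*\op{At}(E)$ with $T\oplus\gl_r(\cO)$.
So \eqref{eq:tan} and \eqref{eq:rel} hold with $\op{At}(E)$ in place of $T$, and lemma \ref{lem:exc} applies as before.
\end{proof}

\section{Determinant lines}\label{s:det}

A central extension of $\witt$ is the same as a $\mathbb{G}_m$-gerbe on $B\witt$ trivialized at the base point.
An action of the extension on a line bundle $\lambda$ over $\Mh$, with the central element acting by the identity, is a trivialization of the pullback of this gerbe to $\Mh/\witt$.
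Its ratio with the given trivialization over $\Mh$ is required to be $\lambda$.

\subsection{Tate complexes}

Let $\op{Tate}_A$ be the category of Tate complexes over $A$.
It is the stable idempotent-complete subcategory of $\op{Ind}\op{Pro}(\op{Perf}_A)$ generated by the ind-perfect and the pro-perfect complexes.
A \emph{discrete lattice} in $\cK\in\op{Tate}_A$ is a map $N\to\cK$ with $N$ ind-perfect and pro-perfect cone.
A \emph{compact lattice} is a map $L\to\cK$ with $L$ pro-perfect and ind-perfect cone.

\begin{proposition}[{\cite{He}, \cite[\S5.4--5.5]{FHK}}]\label{prop:tate}
There is a $\mathbb{G}_m$-gerbe $\op{Det}(\cK)$, natural in $A$ and $\cK\in\op{Tate}_A$, with the following properties.
\begin{enumerate}
\item[(a)] A lattice of either kind trivializes $\op{Det}(\cK)$, naturally.
The trivializations given by a discrete lattice $N$ and a compact lattice $L$ differ by the determinant of the perfect complex $N\times_\cK L$.
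\item[(b)] On the deformation functor $B\op{End}(\cV)$ of the Tate complex $\cV$, the gerbe has class $\mathfrak{t}$.
\end{enumerate}
\end{proposition}

Part (b) fixes our normalization of the central element.
Part (a) reflects the delooping $K(\op{Perf}_A)\simeq\Omega K(\op{Tate}_A)$ and the vanishing of the $K$-theory of ind- and pro-perfect complexes.

\subsection{The Virasoro action}

\begin{theorem}\label{thm:det}
Let $V$ be a virtual algebraic representation of $GL_d$, and put $c=[\op{Td}\cdot\op{ch}V]_{2d+2}$.
The action of $\witt$ on $\Mh$ lifts to an action of $\vir_c$ on $\lambda_V=\det\RG(X,V(T))$.
\end{theorem}

\begin{proof}
Both $c$ and $\lambda_V$ are additive in $V$, so we may assume that $V$ is a representation.
For an Artinian point $(A_0,\xi)$ of $B\witt$, let $\cV_\xi$ be the Tate complex $A_0\otimes\cV$ with $\mathsf{L}_V(\xi)$ added to its differential.
The gerbes $\op{Det}(\cV_\xi)$ define a gerbe on $B\witt$, trivialized at the base point by the compact lattice $H_+$.
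By proposition \ref{prop:tate}(b) its class is $\mathsf{L}_V^*\mathfrak{t}$, which is $c$ by theorem \ref{thm:GW}.

Let $(\xi,U,\psi)$ be an $A$-point of $\Mh/\witt$, and let $\cV_{\xi,A}\in\op{Tate}_A$ be the base change of $\cV_\xi$.
Its underlying complex consists of the sections of the sheaf $\cJ_A\otimes V$, twisted by $\mathsf{L}_V(\xi)$.
This twisted sheaf is $\psi^*V(T)$.
For the cotangent bundle the identification is $\mathrm{d}\psi$, which is an equivalence because it is one over $A_\red$.
The general case follows by taking tensor operations.
Pullback along $\psi$ thus gives a natural map
\begin{equation}\label{eq:lat}
N=\RG(U,V(T))\longrightarrow\cV_{\xi,A}.
\end{equation}
Here the $A$-module $N$ is regarded as an ind-perfect complex.
We claim that \eqref{eq:lat} is a discrete lattice.

First we find a compact lattice.
Passing to cohomology, $\cV_\xi$ is equivalent to $A_0\otimes(H_+\oplus H_-)$ with a continuous differential $\delta$ of degree one and coefficients in $\mathfrak{m}$.
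Since $\mathfrak{m}$ lies in degrees $\leq0$, the only component of $\delta$ goes from $H_+$ to $H_-$.
A continuous map from a linearly compact space to a discrete space has open kernel, so $\delta$ vanishes on an open subspace $H'\subset H_+$.
The base change $L$ of $H'$ to $A$ is a compact lattice in $\cV_{\xi,A}$.

Let $P$ be the fiber of $N\to\cV_{\xi,A}/L$, which is an $A$-module.
Over $A_\red$ the twist disappears.
Since $H'$ has finite codimension in $H_+$, lemma \ref{lem:exc} shows that $P\otimes_AA_\red$ differs from $\RG(X_0,V(T))$ by a perfect complex.
So $P\otimes_AA_\red$ is perfect.
By d\'evissage $P$ is bounded above, and by Nakayama's lemma it is perfect.
The cone of \eqref{eq:lat} is the cone of $P\to L$, which is pro-perfect.
This proves the claim.

The lattice \eqref{eq:lat} does not depend on the choice of $H'$.
By proposition \ref{prop:tate}(a), it trivializes the pullback of our gerbe to $\Mh/\witt$.
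Over $\Mh$ we have $\xi=0$ and $U=X-x$, and the ratio of the two trivializations is the determinant of
\[
\RG(U,V(T))\times_{\RG(\Do_A,V(T))}\RG(D_A,V(T)).
\]
By lemma \ref{lem:exc} this complex is $\RG(X,V(T))$.
\end{proof}

\begin{corollary}\label{cor:allc}
For every $c\in H^{2d+2}(BGL_d;\mathbb{Z})$ there is a line bundle $\lambda_c$ on $\M$ whose pullback to $\Mh$ carries an action of $\vir_c$.
For a family $\pi\colon X\to S$ over a smooth projective base, $c_1(\lambda_c)=\pi_*c(T_{X/S})$ in rational cohomology.
\end{corollary}

\begin{proof}
By additivity we may assume that $c=\prod c_i^{m_i}$ is a monomial in the Chern classes.
Put $V=\prod\gamma^i(T-d)^{m_i}$, where the $\gamma^i$ are Grothendieck's operations in the representation ring.
Then $\op{ch}V$ is $c$ plus terms of higher degree, so $[\op{Td}\cdot\op{ch}V]_{2d+2}=c$.
Take $\lambda_c=\lambda_V$.
The formula for $c_1$ is the Grothendieck--Riemann--Roch theorem.
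\end{proof}

\paragraph{The $\gl_r$-extension.}
The proof of theorem \ref{thm:det} applies without change to the action in theorem \ref{thm:unifr} and a representation $V$ of $GL_d\times GL_r$.
The extension acting on $\det\RG(X,V(T,E))$ has class $\mathsf{L}_V^*\mathfrak{t}$.
By \cite[\S5]{GW2} this is $[\op{Td}\cdot\op{ch}V]_{2d+2}\in H^{2d+2}(BGL_d\times BGL_r)$.

\section{Connections on the moduli stack}\label{s:conn}

We now compare equivariant sheaves with $\mathcal{D}$-modules.
Sheaves are ind-coherent, pullback means $!$-pullback, and a vector bundle $F$ is identified with $F\otimes\omega$.
By definition $\mathcal{D}\text{-mod}(\M)=\IC(\M_\dR)$.

\subsection{Equivariant sheaves and the order filtration}

Fix $1\leq n\leq\infty$.
Let $\cC_n$ be the category of triples $a=(B,X_0,Z)$.
Here $B$ is a reduced affine scheme of finite type, $X_0\in\M(B)$, and $Z$ is a finite set of at most $n$ sections of $X_0\to B$.
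The set $Z$ may be empty, and its sections may meet.
A morphism $a'\to a$ is a map $f\colon B'\to B$ together with an isomorphism $X_0'\cong f^*X_0$ under which $Z'\subset f^*Z$.

Let $|Z|\subset X_0$ be the union of the sections.
Let $\cQ_a(A)$ be the space of maps $g\colon\op{Spec}A_\red\to B$ together with a deformation of $g^*(X_0-|Z|)$ over $A$.
Let $\M_a$ be the same prestack with $Z$ replaced by the empty set.
Restricting deformations to open subsets gives maps
\[
\M_a\to\cQ_a\to B_\dR ,
\]
functorially in $a$.
They are nil-isomorphisms, that is, equivalences on reduced rings.

\begin{definition}
The category of sheaves which are \emph{Witt-equivariant at $n$ points} is
\[
\Eq_n=\lim_{a\in\cC_n}\IC(\cQ_a).
\]
\end{definition}

Colimits over $\cC_n$ are computed as follows.

\begin{lemma}\label{lem:colim}
Let $a\mapsto W_a$ be a functor to prestacks, with natural maps $W_a\to B_\dR$.
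Suppose that $W_{a'}=W_a\times_{B_\dR}B'_\dR$ whenever $Z'=f^*Z$.
Then $(\op{colim}W_a)(A)$ is the geometric realization of the category of pairs $(a,w)$, where $a$ has base $\op{Spec}A_\red$ and $w\in W_a(A)$ lies over the identity.
\end{lemma}

\begin{proof}
The colimit is the realization of the category of all pairs $(a,w)$ with $w\in W_a(A)$.
Such a $w$ determines a map $g\colon\op{Spec}A_\red\to B$.
Pulling back along $g$ retracts this category onto the stated one, and the retraction has a natural transformation to the identity.
\end{proof}

The poset of sets $Z$ has the empty set as its least element.
So $\op{colim}\M_a=\M$ and $\op{colim}B_\dR=\M_\dR$, and we have pullback functors
\[
\mathcal{D}\text{-mod}(\M)\to\Eq_n\to\IC(\M).
\]
For $n=1$ the lemma identifies $\op{colim}\cQ_a$ with the pushout of $\M\leftarrow\cY\to\cQ$.
An object of $\Eq_1$ is thus a sheaf on $\M$ together with a descent along $\cY\to\cQ$.
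This is the Harish-Chandra equivariance described after theorem \ref{thm:unif}.
In particular, a vector bundle in $\Eq_1$ pulls back to a $\witt$-equivariant bundle on $\Mh$.
For larger $n$ we ask for equivariance at several points, compatibly with collisions and with forgetting points.

Our tool is the filtration of a formal groupoid by order.

\begin{proposition}[{\cite[Ch.~8, \S6 and Ch.~9, \S5]{GR}}]\label{prop:GR}
Let $Y\to Q$ be a nil-isomorphism of prestacks which are locally almost of finite type and admit deformation theory.
Put $\cN=\TT_{Y/Q}[1]$.
There is a sequence $Y=Q^{(0)}\to Q^{(1)}\to\cdots$ with colimit $Q$, natural in $Y\to Q$ and compatible with base change.
Each $Q^{(k)}$ is a square-zero extension of $Q^{(k-1)}$ by the direct image of $\op{Sym}^k\cN$.
Consequently, if we put
\[
G^k(\cF,\cF')=\op{Hom}_Y(\op{Sym}^k\cN\otimes\cF,\cF'),
\]
then:
\begin{enumerate}
\item[(a)] the fiber of $\op{Hom}_{Q^{(k)}}(\cF,\cF')\to\op{Hom}_{Q^{(k-1)}}(\cF,\cF')$ is $G^k(\cF,\cF')$;
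\item[(b)] the extensions of a sheaf $\cF$ from $Q^{(k-1)}$ to $Q^{(k)}$ are the null-homotopies of a natural obstruction in $G^k(\cF,\cF)[2]$.
\end{enumerate}
\end{proposition}

For example, take $S\to S_\dR$ with $S$ a smooth variety, and a vector bundle $F$.
Then $G^k(F,F)=\RG(S,\Omega^k\otimes\op{End}F)[-k]$.
An extension to order one is a connection.
The obstruction at order two is its curvature.

Apply the proposition to $\M\to\M_\dR$ and to each $\M_a\to\cQ_a$, and put
\[
\mathcal{D}^{(k)}=\IC(\M_\dR^{(k)}),\qquad \Eq_n^{(k)}=\lim_{a\in\cC_n}\IC(\cQ_a^{(k)}).
\]
The first is the category of sheaves with a $\mathcal{D}$-module structure to order $k$.
By base change it equals $\lim_a\IC(B_\dR^{(k)})$, where the neighborhoods are those of $\M_a$.
So there are compatible functors $\mathcal{D}^{(k)}\to\Eq_n^{(k)}$.
Statements (a) and (b) pass to limits, so they hold for both towers.
Denote the corresponding complexes by $G^k_\dR$ and $G^k_n$.

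\subsection{The diagonal filtration}

Let $\X^k$ be the $k$th fiber power of $\X$ over $\M$.
Let $\Delta_n\subset\X^k$ be the closed locus where at most $n$ of the points are distinct, and let $\widehat\Delta_n$ be the formal completion along it.
With $K$ the relative canonical bundle, put
\[
\cL=\Omega^1_{\X/\M}\otimes K[d-2].
\]

\begin{proposition}\label{prop:diag}
For $k\geq1$ and sheaves $\cF,\cF'$ on $\M$ there are natural equivalences
\begin{align*}
G^k_\dR(\cF,\cF')&\simeq\op{Hom}_{\X^k}(\cF,\cL^{\boxtimes k}\otimes\cF')^{S_k},\\
G^k_n(\cF,\cF')&\simeq\op{Hom}_{\widehat\Delta_n}(\cF,\cL^{\boxtimes k}\otimes\cF')^{S_k}.
\end{align*}
The map $G^k_\dR\to G^k_n$ is restriction to $\widehat\Delta_n$.
\end{proposition}

\begin{proof}
For a prestack $W$ over $(\X^k)_\dR$, put
\[
\Phi(W)=\op{Hom}_{\X^k\times_{(\X^k)_\dR}W}(\cF,\cL^{\boxtimes k}\otimes\cF').
\]
The functor $\Phi$ takes colimits to limits.
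For a closed subset $C$, the complex $\Phi(C_\dR)$ is $\op{Hom}$ on the formal completion along $C$.
This equals $\op{Hom}(\Gamma_C\cF,\cL^{\boxtimes k}\otimes\cF')$, where $\Gamma_C$ is local cohomology.

Suppose $C$ is a finite union of closed subsets $C_i$.
The union of the subfunctors $(C_i)_\dR$ is the colimit of their intersections.
The Mayer--Vietoris sequence for local cohomology therefore gives
\begin{equation}\label{eq:MV}
\Phi(C_\dR)\simeq\Phi\Big(\bigcup_i(C_i)_\dR\Big).
\end{equation}

We first compute the term of the limit indexed by $a=(B,X_0,Z)$.
Let $\pi\colon X\to\M_a$ be the universal family.
The tangent complexes of $\M_a$ and $\cQ_a$ are $\RG(X,T)[1]$ and $\RG(X-|Z|,T)[1]$, where sections are taken along the fibers of $\pi$.
Hence $\cN=\RG_{|Z|}(X,T)[2]$.
By the K\"unneth formula,
\[
\cN^{\otimes k}=\RG_{|Z|^k}\big(X^k,(T[2])^{\boxtimes k}\big).
\]
The projection $X^k\to\M_a$ is smooth and proper, with dualizing complex $(K[d])^{\boxtimes k}$.
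Grothendieck duality gives
\[
\op{Hom}_{\M_a}(\op{Sym}^k\cN\otimes\cF,\cF')\simeq\Phi\big((|Z|^k)_\dR\big)^{S_k}.
\]
The same argument without supports gives the formula for $G^k_\dR$, and the comparison map is restriction.

It remains to take the limit over $a$.
The scheme $|Z|^k$ is the union of the sections of $X_0^k\to B$ indexed by $k$-tuples of elements of $Z$.
Let $W_a$ be the union of the corresponding subfunctors of $(X_0^k)_\dR$.
By \eqref{eq:MV} we may replace $(|Z|^k)_\dR$ by $W_a$, naturally in $a$.
Thus
\[
G^k_n(\cF,\cF')\simeq\Phi(\op{colim}W_a)^{S_k}.
\]
By lemma \ref{lem:colim}, the fiber of $(\op{colim}W_a)(A)$ over a point $(X_0,y_1,\ldots,y_k)\in\X^k(A_\red)$ is the realization of the poset
\[
\{Z : \#Z\leq n,\ \{y_1,\ldots,y_k\}\subset Z\}.
\]
This poset is empty if more than $n$ of the sections $y_j$ are distinct.
Otherwise it has a least element and is contractible.
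So $\op{colim}W_a$ is the union of the subfunctors of $(\X^k)_\dR$ given by the partial diagonals with at most $n$ blocks.
A second application of \eqref{eq:MV} replaces this union by $(\Delta_n)_\dR$.
\end{proof}

\begin{theorem}\label{thm:main}
For $k\leq n$, the functor $\mathcal{D}^{(k)}\to\Eq_n^{(k)}$ is an equivalence.
The functor $\mathcal{D}\text{-}\mathrm{mod}(\M)\to\Eq_\infty$ is an equivalence.
\end{theorem}

\begin{proof}
If $k\leq n$ then $\Delta_n=\X^k$, so $G^k_\dR\to G^k_n$ is an equivalence by proposition \ref{prop:diag}.
We argue by induction on $k$.
For $k=0$ both categories are $\IC(\M)$.
At each further step, proposition \ref{prop:GR}(a) shows that the functor is fully faithful.
Proposition \ref{prop:GR}(b) shows that an object of order $k-1$ has the same space of extensions on both sides, so the functor is essentially surjective.
For $n=\infty$, take the limit over $k$.
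\end{proof}

For an integral central charge $c$, call a vector bundle $F$ on $\M$ \emph{$\vir_c$-equivariant at $n$ points} if $F\otimes\lambda_c^{-1}$ is lifted to $\Eq_n$.
By theorem \ref{thm:det}, the algebra $\vir_c$ then acts on the pullback of $F$ to $\Mh$.

\begin{corollary}\label{cor:conn}
Let $\pi\colon X\to S$ be a family over a smooth variety, and let $F$ be a vector bundle on $\M$.
If $F$ is $\vir_c$-equivariant at one point, then $F\otimes\lambda_c^{-1}$ has a natural connection over $S$.
If $F$ is equivariant at two points, this connection is flat.
In either case, for projective $S$,
\[
\op{ch}(F|_S)=\op{rk}(F)\exp\big(\pi_*c(T_{X/S})\big).
\]
\end{corollary}

\begin{proof}
By theorem \ref{thm:main}, the bundle $F\otimes\lambda_c^{-1}$ is an object of $\mathcal{D}^{(1)}$, respectively $\mathcal{D}^{(2)}$.
Pull it back to $S_\dR^{(1)}$, respectively $S_\dR^{(2)}$.
A bundle with a connection on a projective variety has zero Atiyah class, so its Chern character equals its rank.
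Now use corollary \ref{cor:allc}.
\end{proof}

\subsection{Finitely many points}

A \emph{chart} is a derived affine scheme $S$, almost of finite type, with a family whose Kodaira--Spencer map $\TT_S\to\mathrm{R}\pi_*T[1]$ is an equivalence.
By lemma \ref{lem:ind} we then have $S=\M\times_{\M_\dR}S_\dR$.
Everything above therefore holds with $S$ in place of $\M$, taking the schemes $B$ over $S$.
Write $\Eq_n(S)$ for the resulting category.

For each $d\geq2$ there are charts which are smooth varieties of dimension at least two.
Take a quintic surface if $d=2$, and a cubic $d$-fold if $d\geq3$.
These have $H^i(T)=0$ for $i\neq1$, and $H^1(T)$ has dimension $40$ and $\binom{d+2}{3}$ respectively.
A small slice to the projective group in the space of hypersurfaces is a chart.

On a smooth chart, theorem \ref{thm:main} gives the usual consequences of a transitive action.
An invariant function $f$ satisfies $\mathrm{d}f=0$.
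A coherent sheaf in $\Eq_1(S)$ has a connection, and so it is locally free.
Flatness, however, is lost.

\begin{lemma}\label{lem:bound}
Let $F$ be a vector bundle on a chart $S$.
Then $G^k_n(F,F)$ lies in degrees at most
\[
\min(k,n)\,d-k(d-2).
\]
Suppose in addition that $d=2$, that $S$ is smooth, and that the fibers have ample canonical bundle.
Then $G^k_1(F,F)$ lies in degrees at most $1$ for $k\geq2$.
\end{lemma}

\begin{proof}
By proposition \ref{prop:diag}, $G^k_n(F,F)$ is a direct summand of the cohomology of a vector bundle on $\widehat\Delta_n$, shifted by $k(d-2)$.
The scheme $\Delta_n$ is proper over $S$, with fibers of dimension $e=\min(k,n)d$.
Since $S$ is affine, a coherent sheaf supported on $\Delta_n$ has cohomology in degrees at most $e$.
The limit of a tower whose layers lie in degrees at most $e$ again lies in degrees at most $e$, because the transition maps are surjective on $H^e$.
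Apply this to the powers of the ideal of $\Delta_n$, and then to the Postnikov tower of the structure sheaf.
This proves the first claim.

For the second claim, the conormal bundle of the small diagonal is $(\Omega^1)^{\oplus(k-1)}$.
So the layers of the tower are the cohomology on $X$ of
\[
\op{Sym}^j\big((\Omega^1)^{\oplus(k-1)}\big)\otimes(\Omega^1\otimes K)^{\otimes k}\otimes\op{End}F .
\]
It suffices to show that $H^2$ vanishes on each fiber.
By Serre duality, and since $K^{-1}=\wedge^2T$, this follows if $H^0(T^{\otimes m})=0$ for all $m\geq1$.
The fiber has a K\"ahler metric of negative Ricci curvature by the Aubin--Yau theorem, and Bochner's theorem gives the vanishing \cite[Ch.~III]{Kob}.
\end{proof}

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $F$ be a vector bundle on a smooth chart $S$.
If $d=2$, assume that the fibers have ample canonical bundle.
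Then every connection on $F$, flat or not, comes from an object of $\Eq_1(S)$.
For $d\geq4$ this gives a bijection between connections on $F$ and isomorphism classes of one-point equivariant structures on $F$.
\item[(b)] For every $d\geq2$ and every finite $n$, there is a chart $S$ such that $\mathcal{D}\text{-}\mathrm{mod}(S)\to\Eq_n(S)$ is not fully faithful.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By theorem \ref{thm:main}, a connection is the same as an extension of $F$ to $\Eq_1^{(1)}(S)$.
The obstruction to continuing to order $k\geq2$ lies in $H^2(G^k_1(F,F))$.
By lemma \ref{lem:bound}, this complex lies in degrees at most $d-k(d-2)\leq4-d$, and in degrees at most $1$ when $d=2$.
So all the obstructions vanish, and successive extensions define an object of $\Eq_1(S)$.
If $d\geq4$ then $H^1(G^k_1(F,F))$ vanishes as well.
An isomorphism between two structures at order one then extends to all orders.

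(b) On any chart, the endomorphisms of $\cO$ in $\Eq_n(S)$ are the limit of a tower with layers $\RG(S,\cO)$ and $G^k_n(\cO,\cO)$.
Since $d\geq2$, lemma \ref{lem:bound} places all these layers in degrees at most $2n$.
The limit lies in the same range.
In $\mathcal{D}\text{-mod}(S)$, the endomorphisms of $\cO$ compute the de Rham cohomology of $S_\red$.
It is therefore enough to find a chart with de Rham cohomology above degree $2n$.

Near a variety with ample canonical bundle, the classical moduli stack is Deligne--Mumford.
Its \'etale affine charts extend to charts of $\M$ by the representability criterion of \cite[\S18.1]{Lu}.
Hypersurfaces of large degree thus give a chart for which $S_\red$ is smooth of dimension $m>2n$.
Choose \'etale coordinates $t_1,\ldots,t_m$ centered at a point, and remove the locus $t_1\cdots t_m=0$.
The form $\mathrm{d}\log t_1\wedge\cdots\wedge\mathrm{d}\log t_m$ has a nonzero period on a small torus.
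So $H^m_\dR\neq0$ on the resulting chart.
\end{proof}

For example, take functions $f,g$ with $\mathrm{d}f\wedge\mathrm{d}g\neq0$ on a chart of quintic surfaces or cubic $d$-folds.
The connection $\mathrm{d}+f\,\mathrm{d}g$ on the trivial line bundle is not flat, yet it comes from a Witt-equivariant structure.

\paragraph{Comparison with curves.}
The proof of proposition \ref{prop:diag} is valid for $d=1$, and it shows why one point is enough there.
On a smooth chart of the moduli of curves, the curvature is a section of $K^2\boxtimes K^2\otimes\op{End}F$ over $X\times_SX$.
One-point equivariance forces it to vanish on the formal neighborhood of the diagonal, and hence everywhere.
In dimension $d$ the curvature is a cohomology class of degree $2d-2$ on $X\times_SX$.
For $d\geq3$ the formal neighborhood of the diagonal has no cohomology in that degree.

\paragraph{The $\gl_r$-extension.}
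Proposition \ref{prop:diag} and theorem \ref{thm:main} hold for $\M^r$, with equivariance now taken for $\witt\ltimes\gl_r(\cJ)$.
Define $\cQ_a$ using deformations of the punctured variety together with its bundle.
Then $\cN=\RG_{|Z|}(X,\op{At}(E))[2]$, so that $\cL=\op{At}(E)^\vee\otimes K[d-2]$.
The rest of the two proofs is unchanged.

\begin{thebibliography}{ADKP}

\bibitem[ADKP]{ADKP} E. Arbarello, C. De Concini, V. Kac and C. Procesi, \emph{Moduli spaces of curves and representation theory}, Comm. Math. Phys. 117 (1988).

\bibitem[BG]{BG} A. Beilinson and V. Ginzburg, \emph{Infinitesimal structure of moduli spaces of $G$-bundles}, Internat. Math. Res. Notices (1992).

\bibitem[BS]{BS} A. Beilinson and V. Schechtman, \emph{Determinant bundles and Virasoro algebras}, Comm. Math. Phys. 118 (1988).

\bibitem[FHK]{FHK} G. Faonte, B. Hennion and M. Kapranov, \emph{Higher Kac--Moody algebras and moduli spaces of $G$-bundles}, Adv. Math. 346 (2019).

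\bibitem[GR]{GR} D. Gaitsgory and N. Rozenblyum, \emph{A study in derived algebraic geometry, Volume II}, Amer. Math. Soc., 2017.

\bibitem[GW1]{GW1} Z. Gui and B. R. Williams, \emph{Two-dimensional Virasoro algebras}, arXiv:2605.10549.

\bibitem[GW2]{GW2} Z. Gui and B. R. Williams, \emph{Higher-dimensional Virasoro algebras}, arXiv:2608.04965.

\bibitem[He]{He} B. Hennion, \emph{Tate objects in stable $(\infty,1)$-categories}, Homology Homotopy Appl. 19 (2017).

\bibitem[HK]{HK} B. Hennion and M. Kapranov, \emph{Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras}, J. Amer. Math. Soc. 36 (2023).

\bibitem[Hi1]{Hi1} V. Hinich, \emph{DG coalgebras as formal stacks}, J. Pure Appl. Algebra 162 (2001).

\bibitem[Hi2]{Hi2} V. Hinich, \emph{Deformations of sheaves of algebras}, Adv. Math. 195 (2005).

\bibitem[Kob]{Kob} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton Univ. Press, 1987.

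\bibitem[Ko]{Ko} M. Kontsevich, \emph{The Virasoro algebra and Teichm\"uller spaces}, Funct. Anal. Appl. 21 (1987).

\bibitem[Lu]{Lu} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[Ran]{Ran} Z. Ran, \emph{Canonical infinitesimal deformations}, J. Algebraic Geom. 9 (2000).

\bibitem[Ro]{Ro} N. Rozenblyum, \emph{Connections on moduli spaces and infinitesimal Hecke modifications}, with an appendix by D. Gaitsgory, arXiv:2108.07745.

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno and Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989).

\end{thebibliography}
\end{document}
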